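\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Hydrodynamics of the $t$-PNG model via monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the almost sure shape theorem of Drillick and Lin for the $t$-PNG model. Attaching a geometric mark to each nucleation turns the dynamics into a composition of maps that preserve the order of height functions. A comparison with the stationary model then gives the upper bound. A second comparison, on a smaller square, shows that any lower bound which is not sharp can be improved. The proof needs neither a colored model nor the superadditive ergodic theorem. It uses only basic properties of Poisson processes, the strong law of large numbers, and the Borel--Cantelli lemma.
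\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The height function of the polynuclear growth (PNG) model at $(x,y)$ is the length of the longest increasing chain of Poisson points in $[0,x]\times[0,y]$. Hammersley \cite{Ham} showed by superadditivity that it grows like a constant times $\sqrt{xy}$, and the constant was found to be $2$ in \cite{LS,VK}.

Aggarwal, Borodin and Wheeler \cite{ABW} introduced a deformation of this model, the $t$-PNG model, and obtained its Tracy--Widom fluctuations from exact formulas. Drillick and Lin \cite{DL} then proved an almost sure shape theorem by probabilistic methods. Their proof is long, mainly because for $t>0$ the height is no longer the last passage time through the Poisson points. The purpose of this paper is to show that a simple monotonicity property can take the place of the last passage formula.

\subsection{The $t$-PNG model}\label{sec:model}
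Let $t\in[0,1)$. The \emph{nucleations} are the points of a Poisson process of intensity $1$ on $(0,\infty)^2$. Each nucleation emits one line upward and one line to the right. When a horizontal line meets a vertical line, an independent coin is tossed: with probability $t$ both lines continue, and with probability $1-t$ both stop. The meetings are resolved in increasing order of the sum of their coordinates.

The \emph{height function} $N(x,y)$ vanishes on the axes, is right-continuous, and goes up by one across each line in the rightward and upward directions. Thus $N$ is nondecreasing in each variable, and $N(x,y)$ counts the vertical lines over $[0,x]$ that are present just above level $y$.

\subsection{Statement of main result}
We give a new proof of the following result, which is \cite[Theorem 1.1]{DL}.

\begin{theorem}\label{thm:main}
Let $t\in[0,1)$. Almost surely, simultaneously for all $x,y>0$,
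\[
\lim_{s\to\infty}\frac{N(sx,sy)}{s}=\frac{2\sqrt{xy}}{\sqrt{1-t}}.
\]
Moreover, $N(x,y)/\sqrt{xy}\to 2/\sqrt{1-t}$ in probability as $xy\to\infty$.
\end{theorem}

\begin{rmk}
The proof in \cite{DL} has four parts: a model with infinitely many colors, built so that the superadditive ergodic theorem applies; a stationary model; a law of large numbers for the nucleations and crossings; and a passage to the limit in an integral identity of Groeneboom \cite{Gro}. Of these we keep only the stationary model, and we prove the one fact about it that we need.
\end{rmk}

Throughout the paper we write
\[
\rho=\frac{1}{\sqrt{1-t}}.
\]

\subsection{The marked $t$-PNG model}
We call a random variable $G$ \emph{geometric} if $\mathbb{P}(G=g)=(1-t)t^{g-1}$ for $g\in\Z_{\ge1}$, with the convention $0^0=1$. Instead of tossing a coin at every meeting, we give each nucleation an independent geometric \emph{mark} $g$, and let its horizontal line stop at the $g$th vertical line that it meets. The effect on the height function is described by the following map; see Figure \ref{fig:map}.

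\begin{definition}
Let $h$ be an integer-valued function on an interval $I$. For $z\in I$ and $g\in\Z_{\ge1}$, set
\begin{equation}\label{eq:T}
\T_{z,g}h(x)=
\begin{cases}
h(x)+1 & \text{if } x\ge z \text{ and } h(x)<h(z)+g,\\
h(x) & \text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

The key observation is that $h\le h'$ implies $\T_{z,g}h\le \T_{z,g}h'$. Hence two models with the same marked nucleations can be compared through their heights alone, with no relation assumed between their sets of lines.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0.7,0)--(0.7,2);
\draw[thick] (2.5,0)--(2.5,2);
\draw[thick] (4.7,0)--(4.7,2);
\draw[thick] (1.5,2)--(1.5,1)--(3.5,1)--(3.5,0);
\node at (1.5,1) {$\times$};
\node at (1.5,-0.25) {$z$};
\foreach \p/\v in {0.3/0,1.6/1,3/2,4.1/3,5.1/4} {\node[red] at (\p,0.5) {$\v$};}
\foreach \p/\v in {0.3/0,1.1/1,2/2,3.6/3,5.1/4} {\node[red] at (\p,1.5) {$\v$};}
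\begin{scope}[xshift=8cm]
\fill[blue!10] (0.8,0.8) rectangle (2,2);
\draw[->] (0,0)--(2.3,0);
\draw[->] (0,0)--(0,2.3);
\draw[dashed] (0,2)--(2,2)--(2,0);
\draw[dotted] (0,0.8)--(0.8,0.8)--(0.8,0);
\draw[very thick,blue] (0.8,2)--(0.8,0.8)--(2,0.8);
\node at (0.8,-0.25) {$an$};
\node at (2,-0.25) {$n$};
\node at (-0.3,0.8) {$an$};
\node at (-0.3,2) {$n$};
\end{scope}
\end{tikzpicture}
\caption{Left panel: A nucleation with mark $2$. The lower numbers are the values of $h$ and the upper numbers are those of $\T_{z,2}h$. Right panel: For the lower bound, we run a stationary model in the shaded square and compare it with $N$ along the two thick sides.}
\label{fig:map}
\end{figure}

\subsection{Proof idea}
Adding Poisson sources and sinks of intensity $\rho$ on the bottom and left sides of a square gives a stationary model, whose height has slope $\rho$ in both directions. On $[0,n]^2$ it lies above $N$, so $N(n,n)\le 2\rho n+o(n)$.

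For the lower bound, suppose we know that $N(n,n)\ge 2\rho\theta n-o(n)$ for some $\theta\in[0,1)$. By scaling, this bounds $N$ from below in every direction, and in particular on the bottom and left sides of $[an,n]^2$. We run a stationary model in this square and add a constant to its height so that it lies below $N$ on those two sides. By monotonicity it stays below $N$ in the whole square, up to an error no greater than the largest mark of a sink. For $a=\theta^2$, the resulting bound at the top right corner is
\[
N(n,n)\ge \rho(1+\theta^2)n-o(n).
\]
Since $1+\theta^2>2\theta$, this improves the bound that we started from. The best $\theta$ must therefore be $1$. We never need to know in advance that $N(n,n)/n$ converges.

\subsection{Literature review}
For $t=0$, probabilistic proofs of the shape theorem include \cite{AD,Sep,Gro,CG,BEGG}. In particular, Cator and Groeneboom \cite{CG} use sources, sinks and second class particles, and avoid the subadditive ergodic theorem.

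For $t>0$, the closest work is \cite{DL}. The colored model used there was given a simpler construction in \cite{DL2}. Das, Liao and Mucciconi \cite{DLM} obtained large deviation principles for the height from exact formulas. Bal\'azs, Bestwick, Borisov, Emrah and Jay \cite{BBBEJ} proved local convergence to the stationary model, using second class particles and blocking measures.

Several of our ingredients come from earlier work. The geometric marks are implicit in the patience sorting description of \cite{ABW}, and they appear in the generator of the $t$-Hammersley process in \cite[Section 4]{DL}. The stationary model is due to \cite{DL}, extending \cite{CG}, and our proof of Proposition \ref{prop:stat} is a condensed form of the computation in \cite[Appendix B]{DL}. The upper bound is also obtained there by comparison with the stationary model, though with a different coupling. The $t$-PNG model is a limit of the stochastic six vertex model, for which Aggarwal \cite{Agg} constructed a coupling that preserves the order of particle positions; Lemma \ref{lem:T} is a counterpart of this. Finally, comparing a monotone growth model locally with its linear solutions is the idea behind the viscosity solution approach to hydrodynamics \cite{Rez,Ler}, and working with a lower limit before convergence is known is familiar from \cite{BS}. Our contribution is the comparison in Lemma \ref{lem:compare}, based on shared marks, and the reduction of the lower bound to a single use of it.

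\subsection*{Outline}
Section \ref{sec:maps} shows that the maps $\T_{z,g}$ are monotone and generate the $t$-PNG model. Section \ref{sec:upper} treats the stationary model and the upper bound. Section \ref{sec:lower} contains the lower bound and the proof of Theorem \ref{thm:main}.

\section{Properties of the $\T$ maps}\label{sec:maps}

\begin{lemma}[Monotonicity]\label{lem:T}
Let $h,h'$ be integer-valued functions on an interval containing $z$, and let $g\in\Z_{\ge1}$.
\begin{enumerate}
\item[(i)] If $h\le h'$, then $\T_{z,g}h\le \T_{z,g}h'$.
\item[(ii)] For $c\in\Z$, we have $\T_{z,g}(h+c)=\T_{z,g}h+c$.
\item[(iii)] For every $x$, we have $h(x)\le \T_{z,g}h(x)\le\max\{h(x),\,h(z)+g\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x<z$ we have $\T_{z,g}h(x)=h(x)$. For $x\ge z$, since $h$ takes integer values,
\[
\T_{z,g}h(x)=\max\Big\{h(x),\ \min\{h(x)+1,\ h(z)+g\}\Big\}.
\]
The right-hand side is nondecreasing in both $h(x)$ and $h(z)$, which gives (i). Parts (ii) and (iii) can be read off the same formula.
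\end{proof}

Suppose that $h$ is a nondecreasing, right-continuous, integer-valued function on $[b,n]$ with jumps of size one. We call its jump points \emph{particles}. Then $\T_{z,g}$ adds one to $h$ on $[z,u)$, where $u$ is the $g$th particle to the right of $z$, or on $[z,n]$ if there is no such particle. In terms of particles, this has the following meaning.
\begin{itemize}
\item If $z>b$ is not a particle, then $\T_{z,g}$ creates a particle at $z$ and removes the $g$th particle to the right of $z$, if there is one.
\item The map $\T_{b,g}$ increases $h(b)$ by one and removes the $g$th particle, if there is one.
\end{itemize}

\begin{lemma}[Marked construction]\label{lem:marks}
Give the nucleations independent geometric marks. For $n>0$, start from $N(\cdot,0)=0$ on $[0,n]$ and let $y$ increase. At a nucleation $(z,y)$ with $z\le n$ and mark $g$, set
\[
N(\cdot,y)=\T_{z,g}N(\cdot,y-),
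\]
and keep $N(\cdot,y)$ unchanged between such levels. These definitions are consistent in $n$, and the resulting function has the law of the $t$-PNG height function.
\end{lemma}

\begin{proof}
Consistency holds because $\T_{z,g}h(x)$ depends only on the values of $h$ on $[0,x]$, and equals $h(x)$ when $z>x$.

Condition on the nucleations in $[0,n]^2$. Almost surely they are finite in number and have distinct coordinates. Toss a coin in advance at each point where the rightward ray from one nucleation intersects the upward ray from another. Whether both lines reach such a point is decided at the points directly to its left and directly below it. Hence we obtain the same picture as in Section \ref{sec:model} if we resolve the meetings row by row, from bottom to top, and from left to right within each row. In this order, each horizontal line uses fresh independent coins until it first stops. We may therefore replace its coins by one geometric mark $g$. The nucleation $(z,y)$ then starts a vertical line at $z$ and ends the $g$th vertical line to the right of $z$, if there is one. This is the action of $\T_{z,g}$ on particles.
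\end{proof}

From now on, $N$ is constructed as in Lemma \ref{lem:marks}. For $c>0$, the map $(u,v)\mapsto(cu,v/c)$ preserves the law of the marked nucleations and the order of their coordinates. Taking $c=\sqrt{y/x}$ gives the usual scaling relation: for fixed $x,y>0$,
\begin{equation}\label{eq:scaling}
\big(N(sx,sy)\big)_{s\ge0}\overset{d}{=}\big(N(s\sqrt{xy},s\sqrt{xy})\big)_{s\ge0}.
\end{equation}
Since $N$ is nondecreasing, the upper and lower limits of $N(sx,sy)/s$ can be computed along integers $s=n$.

\section{Stationary model and upper bound}\label{sec:upper}

Let $P$ and $Q$ be Poisson counting processes of rate $\rho$ on $[0,\infty)$, and let $G_1,G_2,\dots$ be geometric. We take all of these to be independent of each other and of the marked nucleations.

\begin{definition}[Stationary model]\label{def:stat}
For $0\le b<n$, define $H$ on $[b,n]^2$ as follows. Start from $H(x,b)=P(x-b)$, whose particles are called \emph{sources}. As $y$ increases from $b$ to $n$, update $H(\cdot,y)$ by two rules.
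\begin{itemize}
\item At a nucleation $(z,y)\in(b,n]^2$ with mark $g$, apply $\T_{z,g}$.
\item When $y-b$ is the $k$th jump time of $Q$, apply $\T_{b,G_k}$. We call $(b,y)$ a \emph{sink} with mark $G_k$.
\end{itemize}
Let $M$ be the largest mark of a sink in the square, with $M=0$ if there are no sinks.
\end{definition}

Note that $H$ and $N$ use the same nucleations and marks in $(b,n]^2$, and that $H(b,y)=Q(y-b)$. We will consider only countably many squares, so we may assume that no nucleation shares a coordinate with a source or a sink.

\begin{proposition}[Stationarity]\label{prop:stat}
The particles of $H(\cdot,n)$ form a Poisson process of intensity $\rho$ on $(b,n]$. In particular, $H(n,n)-H(b,n)$ is Poisson with mean $\rho(n-b)$.
\end{proposition}

\begin{proof}
Translate $[b,n]$ to $[0,L]$, where $L=n-b$. Updates occur at the constant rate $L+\rho$. Their parameters $(z,g)$ are i.i.d.\ and independent of the update times and the sources. Here $z$ has law $(dz+\rho\,\delta_0)/(L+\rho)$ on $[0,L]$, and $g$ is an independent geometric variable. It is thus enough to show that one update preserves the Poisson law. This law has the constant density $w_k=e^{-\rho L}\rho^k$ on each of the sets $\{0<x_1<\dots<x_k<L\}$, $k\ge0$.

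We compute the density at $\bx=(x_1,\dots,x_k)$ after one update by listing the ways to produce $\bx$. Once the mark and the relative order of the points are fixed, an update only permutes the coordinates and discards that of the removed particle, so no Jacobian appears. Each way therefore contributes the density of the old configuration times the weight of $(z,g)$. We record the contributions as multiples of $w_k/(L+\rho)$, and we use $\rho^2(1-t)=1$.

\medskip\noindent
\textbf{Case 1: A particle was removed at $u\in(0,L)$.} Let $j$ be the number of points of $\bx$ to the left of $u$. Either there were $k$ particles and a nucleation occurred at some $x_i$, $i\le j$, with mark $j-i+1$, or there were $k+1$ particles and a sink occurred with mark $j+1$. The contribution is
\[
\sum_{i=1}^{j}(1-t)t^{j-i}+\rho\cdot\rho(1-t)t^{j}=(1-t^j)+t^j=1.
\]
Integrating over $u$ gives $L$.

\medskip\noindent
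\textbf{Case 2: No particle was removed.} Either there were $k-1$ particles and a nucleation occurred at some $x_i$ with mark greater than $k-i$, or the configuration was already $\bx$ and a sink occurred with mark greater than $k$. The contribution is
\[
\rho^{-1}\sum_{i=1}^{k}t^{k-i}+\rho\,t^k=\rho(1-t^k)+\rho\,t^k=\rho.
\]

\medskip
The two cases add up to $L+\rho$, so the new density at $\bx$ is again $w_k$.
\end{proof}

\begin{lemma}\label{lem:lln}
Fix $a\in[0,1)$. For $n\in\Z_{\ge1}$, let $H_n$ be the stationary model on $[an,n]^2$, and let $M_n$ be its largest sink mark. Almost surely, as $n\to\infty$:
\begin{enumerate}
\item[(i)] $H_n(rn,an)$ and $H_n(an,rn)$ are both $\rho(r-a)n+o(n)$, uniformly in $r\in[a,1]$;
\item[(ii)] $H_n(n,n)=2\rho(1-a)n+o(n)$;
\item[(iii)] $M_n=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strong law of large numbers gives $\sup_{u\le n}|P(u)-\rho u|=o(n)$, and likewise for $Q$. This proves (i).

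A Poisson variable with mean $\lambda$ has fourth central moment $\lambda+3\lambda^2$. So by Proposition \ref{prop:stat}, for each $\epsilon>0$ the probability that $H_n(n,n)-H_n(an,n)$ differs from $\rho(1-a)n$ by more than $\epsilon n$ is $O(n^{-2})$. The Borel--Cantelli lemma and (i) give (ii).

Finally, $G_k/k\to0$ by the Borel--Cantelli lemma, and the square contains at most $Q(n)=O(n)$ sinks. This proves (iii).
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
Almost surely, $\limsup_{s\to\infty}N(s,s)/s\le2\rho$.
\end{proposition}

\begin{proof}
Take $a=0$. We have $N(\cdot,0)=0\le H_n(\cdot,0)$ on $[0,n]$. A nucleation preserves this order by Lemma \ref{lem:T}(i). A sink can only raise $H_n$, and it does not affect $N$. Hence $N(n,n)\le H_n(n,n)=2\rho n+o(n)$.
\end{proof}

\section{Proving the lower bound}\label{sec:lower}

\subsection{A comparison lemma}
The next lemma is a minimum principle for $N-H$ with error $M$. Its proof is deterministic.

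\begin{lemma}[Comparison]\label{lem:compare}
Let $H$ and $M$ be as in Definition \ref{def:stat}, and let $m$ be the minimum of $N-H$ over the bottom and left sides of $[b,n]^2$. Then
\[
N\ge H+m-M\qquad\text{on }[b,n]^2.
\]
\end{lemma}

\begin{proof}
Let $K=H+m-M$. By Lemma \ref{lem:T}(ii), $K$ is updated by the same maps as $H$. The inequality $K(\cdot,y)\le N(\cdot,y)$ on $[b,n]$ holds at $y=b$, by the definition of $m$. We check that it survives each of the finitely many levels $y\in(b,n]$ at which one of the two functions changes.

\medskip\noindent
\textbf{Case 1: A nucleation $(z,y)$ with $b<z\le n$.} Both functions on $[b,n]$ are updated by the same map $\T_{z,g}$, so Lemma \ref{lem:T}(i) applies.

\medskip\noindent
\textbf{Case 2: A nucleation $(z,y)$ with $z\le b$.} Then $K$ is unchanged and $N$ does not decrease.

\medskip\noindent
\textbf{Case 3: A sink $(b,y)$ with mark $g$.} Let $x\in[b,n]$. By Lemma \ref{lem:T}(iii),
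\[
K(x,y)\le\max\{K(x,y-),\ K(b,y-)+g\}.
\]
The first term is at most $N(x,y-)\le N(x,y)$ by induction. For the second term, $g\le M$ and the definition of $m$ give
\[
K(b,y-)+g\le H(b,y)+m\le N(b,y)\le N(x,y).\qedhere
\]
\end{proof}

\subsection{Improving a lower bound}

\begin{proposition}[Lower bound]\label{prop:lower}
Almost surely, $\liminf_{s\to\infty}N(s,s)/s\ge2\rho$.
\end{proposition}

\begin{proof}
Let $\theta$ be the largest constant such that
\begin{equation}\label{eq:theta}
\liminf_{s\to\infty}\frac{N(s,s)}{s}\ge2\rho\theta\qquad\text{almost surely.}
\end{equation}
In other words, $2\rho\theta$ is the essential infimum of the left-hand side. We have $\theta\in[0,1]$ by Proposition \ref{prop:upper}. Suppose that $\theta<1$, and set $a=\theta^2$.

We first claim that almost surely, uniformly in $r\in[a,1]$,
\begin{equation}\label{eq:sides}
\min\{N(rn,an),\ N(an,rn)\}\ge2\rho a\sqrt r\,n-o(n).
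\end{equation}
This is trivial if $a=0$. If $a>0$, it holds for each fixed $r$ by \eqref{eq:scaling} and \eqref{eq:theta}, because $\theta\sqrt{ar}=a\sqrt r$. Hence it holds simultaneously on any finite grid $a=r_0<\dots<r_\ell=1$. The left-hand side is nondecreasing in $r$, so passing from the grid to all $r$ costs at most $2\rho n\max_i(\sqrt{r_{i+1}}-\sqrt{r_i})$. Taking a sequence of grids with mesh tending to zero proves the claim.

Let $H_n$ and $M_n$ be as in Lemma \ref{lem:lln}, and let $m_n$ be the minimum of $N-H_n$ over the bottom and left sides of $[an,n]^2$. For $r\in[a,1]$ we have $a\le\sqrt r\le1$, and so
\[
2a\sqrt r-(r-a)=3a-1+(1-\sqrt r)(1+\sqrt r-2a)\ge3a-1.
\]
Therefore \eqref{eq:sides} and Lemma \ref{lem:lln}(i) give $m_n\ge\rho(3a-1)n-o(n)$. By Lemma \ref{lem:compare} and Lemma \ref{lem:lln}(ii)--(iii), almost surely
\begin{align*}
N(n,n)&\ge H_n(n,n)+m_n-M_n\\
&\ge2\rho(1-a)n+\rho(3a-1)n-o(n)\\
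&=\rho(1+\theta^2)n-o(n).
\end{align*}
The maximality of $\theta$ now gives $1+\theta^2\le2\theta$, that is, $(1-\theta)^2\le0$. This contradicts $\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:upper} and \ref{prop:lower} show that $N(s,s)/s\to2\rho$ almost surely. By \eqref{eq:scaling}, there is an event of probability one on which $N(sx,sy)/s\to2\rho\sqrt{xy}$ for all rational $x,y>0$. Since $N$ is nondecreasing in each variable and the limit is continuous, the convergence holds on that event for all real $x,y>0$. Lastly, $N(x,y)$ has the law of $N(\sqrt{xy},\sqrt{xy})$ by \eqref{eq:scaling}, so $N(x,y)/\sqrt{xy}\to2\rho$ in probability as $xy\to\infty$.
\end{proof}

\end{document}
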